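\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}
\begin{document}
\title{Compactness of flows with singular fields:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} This note gives a short proof that nearly incompressible flows are compact when their vector fields are uniformly bounded and converge to an $SBV$ field. The proof rests on one commutator estimate, for a mollifier which measures distances in one direction by mass instead of length. No condition on the size of the jump set is needed. Combined with Alberti's rank one theorem, the same argument covers $BV$ fields in every dimension. It thus gives a short proof of Bressan's compactness conjecture, first proved by Bianchini and Bonicatto.

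\section{Introduction}
This note is concerned with the equation
\begin{equation}
\partial_t X(t,x)=b(X(t,x)),\qquad X(0,x)=x,\label{ode}
\end{equation}
on $[0,T]\times\R^d$, for a field $b$ which is bounded but may be discontinuous. One approximates $b$ by fields $b_n$, solves
\begin{equation}
\partial_t X_n(t,x)=b_n(X_n(t,x)),\qquad X_n(0,x)=x,\label{oden}
\end{equation}
and asks whether $X_n$ has a strong limit. No bound on the divergence is available. It is replaced by near incompressibility,
\begin{equation}
\Lambda^{-1}\le\det d_xX_n(t,x)\le\Lambda,\label{jac}
\end{equation}
with $\Lambda$ independent of $n$. For regular flows, a change of variables turns \eqref{jac} into
\begin{equation}
\Lambda^{-1}\int_{\R^d}\zeta\,dx\le\int_{\R^d}\zeta(X_n(t,x))\,dx\le\Lambda\int_{\R^d}\zeta\,dx
\label{incomp}
\end{equation}
for all $t\in[0,T]$ and all Borel $\zeta\ge0$. Only \eqref{incomp} will be used. Accordingly, a \emph{flow} will be any Borel map which solves the equation in integral form for almost every $x$.

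Bressan \cite{Br1,Br2} conjectured that $X_n$ is compact in $L^1_{loc}$ whenever \eqref{jac} holds, $b_n$ is bounded in $L^\infty$ and its derivative is bounded in $L^1$. The main theorem of Jabin \cite{Ja} establishes this when the limit field is $SBV$ with a locally finite jump set. We prove it in the following stronger form.

\begin{theorem}\label{main}
Let $b\in SBV_{loc}(\R^d)\cap L^\infty(\R^d)$. Let $b_n$ be uniformly bounded Borel fields with $b_n\to b$ in $L^1_{loc}$, and let $X_n$ be flows of \eqref{oden} satisfying \eqref{incomp}. Then there is a map $X$ such that, for every $R>0$,
\begin{equation}
\int_{B_R}\sup_{0\le t\le T}|X_n(t,x)-X(t,x)|\,dx\longrightarrow0.\label{conv}
\end{equation}
In particular $X_n$ is locally compact in $L^1([0,T]\times\R^d)$.
\end{theorem}

In \cite[Theorem 1.1]{Ja} the $b_n$ are also bounded in $W^{1,1}$. Under that bound, convergence in distributions already implies convergence in $L^1_{loc}$, so that theorem is contained in Theorem \ref{main}. With one more citation the proof gives

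\begin{theorem}\label{bv}
Theorem \ref{main} remains true if $b_n$ and $b$ depend on time, $b_n\to b$ in $L^1_{loc}([0,T]\times\R^d)$, and the assumption on $b$ is replaced by
\[
b\in L^\infty([0,T]\times\R^d)\cap L^1([0,T];BV_{loc}(\R^d)).
\]
\end{theorem}

By the compact embedding of $BV$ in $L^1_{loc}$, this implies Bressan's conjecture. It also contains the two dimensional result \cite[Theorem 1.2]{Ja}. In both theorems the limit $X$ is the unique nearly incompressible flow of $b$, as explained at the end of section \ref{ssbv}.

Section \ref{selem} fixes the notation and shows the idea in dimension one, and section \ref{sprel} contains two elementary lemmas. The commutator estimate is proved in section \ref{sdefect}. Theorem \ref{main} is deduced from it in section \ref{ssbv}, and Theorem \ref{bv} in section \ref{sbv}.

\bigskip

The statements are known, and the contribution of this note is the proof. Commutators and renormalization go back to DiPerna and Lions \cite{DL}. Ambrosio \cite{Am} treated $BV$ fields with absolutely continuous divergence, using anisotropic kernels as Bouchut \cite{Bo} had done for the Vlasov equation. We follow Ambrosio's plan of bounding a defect measure for every kernel and optimizing pointwise afterwards. Kernels depending on both points appear in Hauray and Le Bris \cite{HL}, still for $\dv b\in L^1$. The passage from renormalization to compactness is also classical \cite{DL,ABD}, and we reprove it in the form needed here.

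With a fixed convolution kernel, the singular part of $\dv b$ leaves a term which no choice of kernel removes. Three ways around this difficulty are known. Ambrosio, De Lellis and Mal\'y \cite{ADM} settled the $SBV$ case. They combine a commutator estimate with normal traces on rectifiable sets and the chain rule for such traces \cite{ACM}. Jabin \cite{Ja} works directly on trajectories, in the spirit of Crippa and De Lellis \cite{CD}, and analyses how they approach and cross the jump set. Bianchini and Bonicatto \cite{BB} proved the full conjecture through Lagrangian representations, cylinders of approximate flow and the untangling of trajectories. The first and third methods were recently revisited and extended by Ambrosio, Bianchini, Renzi and Vitillaro \cite{ABRV}.

Here the kernel depends on the density of the flow, in such a way that the derivative $\partial_1b_1$ never enters the commutator. Since a rank one matrix is conjugate to matrices whose other entries are arbitrarily small, nothing more is needed. There are no traces, no decomposition of the jump set, no distinction between tangential and transversal jumps, and no Lagrangian representation.

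Two earlier ideas are close to this one. In dimension one, the mass coordinate makes any regularity of $b$ unnecessary; see Gusev \cite{Gu}, and \cite[Section 5]{Ja} for a related observation. Thin cylinders aligned with the rank one direction, along which the problem is nearly one dimensional, are central in \cite{BB}. To our knowledge, the kernel \eqref{kernel} and Proposition \ref{defect} are new.

\section{Elementary remarks}\label{selem}
\subsection{Notation}
We write $x=(x_1,x')\in\R\times\R^{d-1}$ and $b=(b_1,b')$. For $d=1$ the primed variables are simply absent. Lebesgue measure on $\R\times\R^d$ is $\Leb$, and $Db=(D_jb_i)_{ij}$ is the distributional derivative in the space variables. For a $d\times d$ matrix $G$, put
\[
[G]=\sum_{(i,j)\ne(1,1)}|G_{ij}|.
\]
The continuity equation
\begin{equation}
\partial_tf+\dv(bf)=0\label{ce}
\end{equation}
is understood in distributions on $\R\times\R^d$. Both $b$ and $f$ will be bounded, so compactly supported Lipschitz test functions are allowed.

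\subsection{The $1d$ model}
This paragraph is only a motivation. Let $d=1$ and let $\rho$ be a solution of \eqref{ce}, bounded above and away from $0$. The mass $m(t,x,y)=\int_x^y\rho(t,z)\,dz$ is comparable to $y-x$. Since no mass passes through a trajectory,
\[
\big(\partial_t+b(t,x)\,\partial_x+b(t,y)\,\partial_y\big)\,m=0,
\]
however rough $b$ is. A mollifier built on $m$ in place of $y-x$ therefore commutes exactly with the transport. In higher dimension we use the mass of a small cylinder with axis $e_1$. Mass now leaks out of the cylinder, but the leak involves only derivatives of $b$ other than $\partial_1b_1$.

\section{Two preliminary lemmas}\label{sprel}
For $\varphi\in C_c(\R\times\R^d)$ let $\varphi^r(t,x)=\max_{|h|\le r}|\varphi(t,x+h)|$. This function is continuous and compactly supported, and it decreases to $|\varphi|$ as $r\to0$.

\begin{lemma}\label{transl}
Let $g\in L^1_{loc}(\R\times\R^d)$ be such that each $D_jg$ is a locally finite measure. For $p,q\in\R^d$ with $|p|,|q|\le r$,
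\[
\int|\varphi(t,x)|\,|g(t,x+p)-g(t,x+q)|\,dt\,dx\le\sum_j|p_j-q_j|\int\varphi^r\,d|D_jg|.
\]
\end{lemma}
\noindent{\bf Proof.} For smooth $g$, integrate $\nabla g$ along the segment from $x+q$ to $x+p$ and translate $x$. In general, apply this to mollifications $g*\eta$, use $|D_j(g*\eta)|\le|D_jg|*\eta$, and pass to the limit.\cqfd

\begin{lemma}\label{rank}
If $G$ has rank one, then $\inf_{P\in GL_d(\R)}[PGP^{-1}]=0$.
\end{lemma}
\noindent{\bf Proof.} Write $G=\xi\otimes\nu$, that is $G_{ij}=\xi_i\nu_j$. After an orthogonal conjugation, $\nu$ is parallel to $e_1$ and only the first column of $G$ is nonzero. Conjugating by ${\rm diag}(1,\delta,\dots,\delta)$ multiplies the entries $G_{i1}$, $i\ne1$, by $\delta$. Let $\delta\to0$.\cqfd

\section{The commutator estimate}\label{sdefect}
\subsection{The result}
\begin{prop}\label{defect}
Let $b\in L^\infty(\R\times\R^d;\R^d)$ be such that $Db$ is a locally finite measure. Let $\rho,u\in L^\infty(\R\times\R^d)$ with $\Lambda^{-1}\le\rho\le\Lambda$, and assume that $\rho$ and $\rho u$ solve \eqref{ce}. Then for $\beta\in C^1(\R)$ the distribution
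\[
\mu=\partial_t(\rho\beta(u))+\dv(b\rho\beta(u))
\]
is a locally finite measure, and for every constant matrix $A$,
\begin{equation}
|\mu|\le C\,\nu_A,\qquad \nu_A=\sum_{(i,j)\ne(1,1)}|D_jb_i-A_{ij}\Leb|.\label{bound}
\end{equation}
The constant $C$ depends only on $d$, $\Lambda$, $\|u\|_\infty$ and $\beta$.
\end{prop}
{\bf Remarks.}\\
1. The constant does not depend on $b$, so it is unaffected by linear changes of variables. Such changes will eliminate the singular part of $Db$.\\
2. It does not depend on $A$ either. The choice of $A$ will eliminate the absolutely continuous part.

\subsection{Proof of Proposition \ref{defect}}
Throughout the proof, $C$ denotes constants with the dependence just stated. The time variable is often omitted.

\medskip

\noindent{\em Step 1: The kernel.}
Fix smooth nonnegative functions $k$ on $\R$ and $\phi$ on $\R^{d-1}$, of integral $1$ and compactly supported in the open unit balls. Set $k_\eps=\eps^{-1}k(\cdot/\eps)$ and $\phi_\eps=\eps^{1-d}\phi(\cdot/\eps)$. Define
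\begin{equation}
\begin{split}
m(t,x,y)&=\int_{x_1}^{y_1}\!\!\int_{\R^{d-1}}\rho(t,z)\,\phi_\eps(z'-x')\,dz'\,dz_1,\\
K(t,x,y)&=k_\eps(m(t,x,y))\,\phi_\eps(y'-x').
\end{split}\label{kernel}
\end{equation}
We have $0\le K\le C\eps^{-d}$. Since $|m|\ge|y_1-x_1|/\Lambda$, the kernel vanishes unless
\[
y\in x+\eps Q,\qquad Q=\{z:\ |z_1|<\Lambda,\ |z'|<1\}.
\]
The function $m$ does not depend on $y'$, and $y_1\mapsto m$ is an increasing bi-Lipschitz bijection of $\R$. Integrating first in $y'$ gives
\begin{equation}
\int K\,\rho(y)\,dy=\int k_\eps(m)\,\partial_{y_1}m\,dy_1=1.\label{one}
\end{equation}
Hence
\[
u_\eps(t,x)=\int K(t,x,y)\,\rho(t,y)\,u(t,y)\,dy
\]
satisfies $|u_\eps|\le\|u\|_\infty$ and $|u_\eps-u|\le C\omega_\eps$, where
\[
\omega_\eps(t,x)=\int_Q|u(t,x+\eps h)-u(t,x)|\,dh.
\]
By continuity of translations, $\omega_\eps\to0$ in $L^1_{loc}$.

\medskip

\noindent{\em Step 2: The balance of mass.}
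Multiply the equation for $\rho$ by $\phi_\eps(z'-x')$ and integrate for $z_1$ between $x_1$ and $y_1$. This gives
\[
\begin{split}
\partial_tm={}&\int\big((\rho b_1)(x_1,z')-(\rho b_1)(y_1,z')\big)\,\phi_\eps(z'-x')\,dz'\\
&+\int_{x_1}^{y_1}\!\!\int\rho(z)\,b'(z)\cdot\nabla\phi_\eps(z'-x')\,dz'\,dz_1
\end{split}
\]
in distributions in $(t,x,y)$, as one checks by first mollifying the equation. The other derivatives are read from \eqref{kernel}:
\[
\partial_{x_1}m=-\!\int\!\rho(x_1,z')\phi_\eps(z'-x')\,dz',\qquad
\partial_{y_1}m=\int\!\rho(y_1,z')\phi_\eps(z'-x')\,dz',
\]
\[
\nabla_{x'}m=-\int_{x_1}^{y_1}\!\!\int\rho(z)\nabla\phi_\eps(z'-x')\,dz'\,dz_1,\qquad \nabla_{y'}m=0.
\]
All of these are locally bounded. So $m$ and $K$ are locally Lipschitz in $(t,x,y)$, after modification on a null set. With
\[
\D=\partial_t+b(t,x)\cdot\nabla_x+b(t,y)\cdot\nabla_y,
\]
we obtain, almost everywhere,
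\begin{equation}
\begin{split}
\D m={}&\int\rho(x_1,z')\,\big(b_1(x_1,z')-b_1(x)\big)\,\phi_\eps(z'-x')\,dz'\\
&-\int\rho(y_1,z')\,\big(b_1(y_1,z')-b_1(y)\big)\,\phi_\eps(z'-x')\,dz'\\
&+\int_{x_1}^{y_1}\!\!\int\rho(z)\,\big(b'(z)-b'(x)\big)\cdot\nabla\phi_\eps(z'-x')\,dz'\,dz_1.
\end{split}\label{Dm}
\end{equation}
This is the key identity: \emph{$b_1$ is only compared at points with the same first coordinate}. The chain rule gives
\[
\D K=k_\eps(m)\,\nabla\phi_\eps(y'-x')\cdot(b'(y)-b'(x))+k_\eps'(m)\,\phi_\eps(y'-x')\,\D m.
\]
The coefficients of $b'(y)-b'(x)$ and of $\D m$ are bounded by $C\eps^{-d-1}$ and vanish unless $y\in x+\eps Q$. For such $y$, \eqref{Dm} yields
\begin{equation}
|\D K(t,x,y)|\le C\eps^{-d-1}\int_Q\Delta_b(t,x,y,x+\eps h)\,dh,\label{DK}
\end{equation}
where
\[
\begin{split}
\Delta_b(t,x,y,z)={}&|b'(y)-b'(x)|+|b'(z)-b'(x)|\\
&+|b_1(x_1,z')-b_1(x)|+|b_1(y_1,z')-b_1(y)|.
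\end{split}
\]

\medskip

\noindent{\em Step 3: The commutator.}
Let $f$ be a bounded solution of \eqref{ce} and let $F(t,x)=\int Kf(t,y)\,dy$. Testing the equation for $f$ with the functions $(t,y)\mapsto\int\zeta(t,x)K(t,x,y)\,dx$, $\zeta\in C_c^\infty$, gives
\[
\partial_tF=\int(\partial_tK+b(y)\cdot\nabla_yK)\,f(y)\,dy.
\]
Also $\nabla F=\int\nabla_xK\,f(y)\,dy$. Thus $F$ is locally Lipschitz and
\[
(\partial_t+b\cdot\nabla)F=\int\D K\,f(y)\,dy.
\]
For $f=\rho u$ we have $F=u_\eps$. For $f=\rho$ we have $F=1$ by \eqref{one}, so $\int\D K\,\rho(y)\,dy=0$. Therefore
\begin{equation}
r_\eps:=(\partial_t+b\cdot\nabla)u_\eps=\int\D K\,\rho(y)\,\big(u(y)-u(x)\big)\,dy.\label{comm}
\end{equation}

Put $g(t,x)=b(t,x)-Ax$. For $y,z\in x+\eps Q$ we have $\Delta_b\le\Delta_g+C|A|\eps$. So \eqref{DK} and \eqref{comm} imply
\[
|r_\eps(t,x)|\le\frac C\eps\int_Q\!\int_Q\Delta_g(t,x,x+\eps\ell,x+\eps h)\,dh\,d\ell+C|A|\,\omega_\eps(t,x).
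\]
For fixed $\ell$ and $h$, the integrand is bounded by a sum of at most $2d$ terms $|g_i(t,x+p)-g_i(t,x+q)|$. Here $p$ and $q$ do not depend on $(t,x)$, they satisfy $|p|,|q|\le(\Lambda+1)\eps$, and $p_1=q_1$ whenever $i=1$. Lemma \ref{transl} bounds these terms without using $D_1g_1$. For $\varphi\in C_c^\infty(\R\times\R^d)$ it gives
\begin{equation}
\limsup_{\eps\to0}\int|\varphi\,r_\eps|\le\limsup_{\eps\to0}\,C\int\varphi^{(\Lambda+1)\eps}\,d\nu_A=C\int|\varphi|\,d\nu_A.\label{limsup}
\end{equation}

\medskip

\noindent{\em Step 4: Conclusion.}
Test the equation for $\rho$ with the Lipschitz function $\varphi\,\beta(u_\eps)$:
\[
-\int\rho\,\beta(u_\eps)\,(\partial_t\varphi+b\cdot\nabla\varphi)=\int\rho\,\varphi\,\beta'(u_\eps)\,r_\eps.
\]
The left side tends to $\langle\mu,\varphi\rangle$ by Step 1. By \eqref{limsup} we get $|\langle\mu,\varphi\rangle|\le C\int|\varphi|\,d\nu_A$ for all $\varphi$, which is \eqref{bound}.\cqfd

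\section{The $SBV$ case}\label{ssbv}
\subsection{Renormalization}
Let $D^sb$ be the singular part of $Db$ with respect to $\Leb$, and consider the condition
\begin{equation}
\frac{dD^sb}{d|D^sb|}\quad\mbox{has rank one}\quad |D^sb|\mbox{-almost everywhere.}\label{R}
\end{equation}
The derivative of a field in $SBV_{loc}(\R^d)$ has the form
\[
\nabla b\,dx+(b^+-b^-)\otimes\nu\ \mathcal H^{d-1}|_J,
\]
with $\nabla b\in L^1_{loc}$, $J$ the jump set and $\nu$ its normal \cite[Section 4.1]{AFP}. Hence ${\bf 1}_{(0,s)}(t)\,b(x)$ satisfies \eqref{R} for every $s>0$. This is all we use about $SBV$.

\begin{prop}\label{renorm}
In the setting of Proposition \ref{defect}, if \eqref{R} holds then $\rho\beta(u)$ solves \eqref{ce}.
\end{prop}
\noindent{\bf Proof.} Let $\lambda=\Leb+|D^sb|$. Write $\Leb=\theta\lambda$ with $\theta\in\{0,1\}$, and $Db=G\lambda$. By \eqref{bound}, $\mu=\gamma\lambda$ for some function $\gamma$.

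For $P\in GL_d(\R)$, the functions $\rho(t,P^{-1}x)$ and $u(t,P^{-1}x)$ satisfy the hypotheses of Proposition \ref{defect} for the field $Pb(t,P^{-1}x)$, with the same constant $C$. Apply \eqref{bound} to them with the matrix $PAP^{-1}$, and return to the original variables. Both sides carry the same factor $|\det P|$, and we find
\[
|\gamma|\le C\,[P(G-\theta A)P^{-1}]\qquad\lambda\mbox{-a.e.}
\]
Outside a single $\lambda$-null set, this holds for a countable dense set of pairs $(P,A)$, hence by continuity for all pairs. At a point where $\theta=1$, choose $A$ equal to the value of $G$ there. At almost every point where $\theta=0$, $G$ has rank one and Lemma \ref{rank} applies. In both cases $\gamma=0$.\cqfd

\subsection{Proof of Theorem \ref{main}}
Let $M=\sup_n\sup|b_n|$. Fix $s\in(0,T]$ and $\psi\in C_c(\R^d)$, and put $f_n(x)=\psi(X_n(s,x))$. These functions are uniformly bounded and supported in a fixed ball. We first show that $(f_n)$ is a Cauchy sequence in $L^2$.

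\medskip

\noindent{\em Step 1: Two solutions of the continuity equation.}
Replace $b_n$ and $b$ by $0$ for $t\notin(0,s)$. Correspondingly set $X_n(t,x)=x$ for $t\le0$ and $X_n(t,x)=X_n(s,x)$ for $t\ge s$. Let $\rho_n$ and $w_n$ be the densities of the images of $\Leb$ and $f_n(x)\Leb$ under $(t,x)\mapsto(t,X_n(t,x))$. By \eqref{incomp},
\[
\Lambda^{-1}\le\rho_n\le\Lambda,\qquad |w_n|\le\|\psi\|_\infty\,\rho_n.
\]
Both $\rho_n$ and $w_n$ solve \eqref{ce} with the field $b_n$, because $\int_\R\frac{d}{dt}\varphi(t,X_n(t,x))\,dt=0$ for every test function $\varphi$ and almost every $x$. Moreover $w_n$ vanishes for $x$ outside a fixed ball, and
\begin{equation}
\begin{array}{lll}
\rho_n=1,& w_n=f_n&\mbox{for }t<0,\\[2pt]
w_n=\psi\rho_n,\quad&\int\rho_n\psi^2\,dx=\|f_n\|_2^2\quad&\mbox{for }t>s.
\end{array}\label{ends}
\end{equation}

\medskip

\noindent{\em Step 2: Conservation of the $L^2$ norm.}
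Take any two sequences of indices $n_j,l_j\to\infty$. After extraction, in the weak-$*$ topology of $L^\infty$,
\[
\tfrac12(\rho_{n_j}+\rho_{l_j})\rightharpoonup\rho,\qquad
\tfrac12(w_{n_j}+w_{l_j})\rightharpoonup\rho u,\qquad
\tfrac12(f_{n_j}+f_{l_j})\rightharpoonup f,
\]
with $\Lambda^{-1}\le\rho\le\Lambda$ and $|u|\le\|\psi\|_\infty$. Since $b_n\to b$ in $L^1_{loc}$, the functions $\rho$ and $\rho u$ solve \eqref{ce} with the field $b$. By Proposition \ref{renorm}, so does $\rho u^2$. It vanishes for $x$ outside a fixed ball, so $\int\rho u^2\,dx$ is almost everywhere equal to a constant.

We evaluate this constant with \eqref{ends}. For $t<0$ we have $\rho=1$ and $u=f$, and for $t>s$ we have $u=\psi$. Thus
\[
\|f\|_2^2=\int_s^{s+1}\!\!\int\rho\,\psi^2\,dx\,dt=\lim_j\tfrac12\big(\|f_{n_j}\|_2^2+\|f_{l_j}\|_2^2\big).
\]
By the parallelogram identity and the weak lower semicontinuity of the norm,
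\[
\limsup_j\tfrac14\|f_{n_j}-f_{l_j}\|_2^2=\|f\|_2^2-\liminf_j\big\|\tfrac12(f_{n_j}+f_{l_j})\big\|_2^2\le0.
\]
The original sequences of indices were arbitrary, so $(f_n)$ is Cauchy in $L^2$.

\medskip

\noindent{\em Step 3: Compactness.}
We return to the original flows on $[0,T]$. Choosing $\psi(y)=y_i$ on $B_{R+MT}$ shows that $X_n(s,\cdot)$ is Cauchy in $L^2(B_R)$, for every $s$. Trajectories are $M$-Lipschitz in time, so for every integer $N\geq1$,
\[
\sup_t|X_n-X_l|(t,x)\le\frac{2MT}N+\sum_{i=1}^N|X_n-X_l|(iT/N,x).
\]
Hence $(X_n)$ is Cauchy in $L^1(B_R;C([0,T]))$, which gives \eqref{conv}.\cqfd

\noindent{\bf Remarks.}\\
1. The limit is a flow of \eqref{ode}. Indeed \eqref{incomp} passes to the limit. For any bounded continuous field $c$,
\[
\int_0^T\!\!\int_{B_R}|b_n(X_n)-b(X)|\le\Lambda\|b_n-c\|_1+\Lambda\|b-c\|_1+\int_0^T\!\!\int_{B_R}|c(X_n)-c(X)|,
\]
with norms taken on $[0,T]\times B_{R+MT}$. Let $n\to\infty$ and then $c\to b$ in $L^1_{loc}$. This shows that $b_n(X_n)\to b(X)$, so the integral form of \eqref{oden} passes to the limit.\\
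2. Two flows $X$ and $Y$ of $b$ satisfying \eqref{incomp} coincide. To see this, apply the theorem with $b_n=b$ to the sequence $X,Y,X,Y,\dots$\\
3. By \eqref{conv}, the quantity
\[
\kappa(\delta)=\sup_n\sup_{|h|\le\delta}\int_{B_R}\sup_t|X_n(t,x+h)-X_n(t,x)|\,dx
\]
tends to $0$ with $\delta$. For each $n$ and $|h|\le\delta$, Chebyshev's inequality bounds the integrand by $\kappa(\delta)/\eta$ outside a subset of $B_R$ of measure at most $\eta$. This recovers the more precise statement \cite[Theorem 7.1]{Ja}. Our argument does not give an explicit $\kappa$.

\section{The $BV$ case}\label{sbv}
The $SBV$ assumption served only to verify \eqref{R}. For $BV$ fields we use the following theorem of Alberti \cite{Al}; a short proof is given in \cite{MV}.

\medskip

\noindent{\bf Rank one theorem.} {\em If $v\in BV_{loc}(\R^d;\R^d)$, then the matrix $dD^sv/d|D^sv|$ has rank one $|D^sv|$-almost everywhere.}

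\medskip

\noindent{\bf Proof of Theorem \ref{bv}.} Fix $s$, replace $b$ by $0$ for $t\notin(0,s)$, and write $b_t=b(t,\cdot)$. The measure $\sigma=\int|Db_t|\,dt$ on $\R\times\R^d$ is locally finite, and $Db=\int Db_t\,dt=G\sigma$ for a Borel function $G$. Testing with products $\chi(t)\zeta(x)$, with $\zeta$ in a countable dense family, shows that $Db_t=G(t,\cdot)\,|Db_t|$ for almost every $t$.

Let $E$ be an $\Leb$-null Borel set carrying $D^sb$. For almost every $t$, its slice $E_t$ is Lebesgue null in $\R^d$. By the rank one theorem, $G(t,\cdot)$ has rank one $|Db_t|$-almost everywhere on $E_t$. So $G$ has rank one $\sigma$-almost everywhere on $E$, which gives \eqref{R}. The proof of Theorem \ref{main} and the remarks after it now apply without change.\cqfd

Both bounds on $\rho$ are used in Proposition \ref{defect}. The argument therefore does not cover the more general densities considered in \cite{BB,ABRV}.

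\end{document}
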